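\documentclass[envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\itshape}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\im}{\operatorname{\mathsf{Im}}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Coalgfg}{\mathsf{Coalg}_{\mathsf{fg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\mono}{\rightarrowtail}

\title{A Short Route to Finitary Corecursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The Locally Finite Fixpoint in a Lattice of Subobjects}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Milius, Pattinson and Wißmann.
For a finitary, mono-preserving endofunctor on a locally finitely presentable
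category, the colimit of all coalgebras with finitely generated carrier is a
fixpoint, a subcoalgebra of the final coalgebra, the final locally finitely
generated coalgebra, and the initial fg-iterative algebra. We work in the
lattice of subobjects of the final coalgebra. There the functor becomes a
continuous map $\Phi$, and the fixpoint is the join $\lambda$ of the finitely
generated post-fixpoints of $\Phi$. One rule with a four-line proof yields both
the fixpoint property and iterativity: if $k$ is finitely generated and
$k\le\Phi(k\vee\lambda)$, then $k\le\lambda$. No closure properties of locally
finitely generated coalgebras are needed.
\end{abstract}

\section{Introduction}

The final coalgebra $\nu H$ of a functor $H$ contains the behaviours of all
systems of type $H$, and one often wants only those of finite systems. For
deterministic automata this is the passage from all languages to the regular
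ones. Milius, Pattinson and Wißmann~\cite{mpw16,mpw20} carried it out for every
finitary, mono-preserving functor on a locally finitely presentable category,
taking finitely generated (fg) objects as the finite ones. Their main theorem
says that there is a coalgebra $\vartheta H$, the \emph{locally finite
fixpoint}, with the following properties:
\begin{enumerate}
\item It is a subcoalgebra of $\nu H$, and its structure morphism is invertible.
\item It is the final locally finitely generated (lfg) coalgebra, and it is the
colimit of all coalgebras with fg carrier.
\item With its structure inverted, it is the initial fg-iterative algebra.
\end{enumerate}
Its instances include the context-free languages and Courcelle's algebraic trees.

The original proof begins with the colimit. It develops closure properties of
lfg coalgebras in order to embed the colimit in $\nu H$ and to invert its
structure. Iterativity then takes a separate and longer argument.

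We prove the three claims, under the same hypotheses, by starting inside
$\nu H$. For a subobject of $\nu H$, being a subcoalgebra is just an inequality
$a\le\Phi a$, so most diagrams disappear. What remains is an abstract form of a
familiar fact: if every one-letter derivative of a member of a finite set $K$ of
languages is regular or belongs to $K$, then all members of $K$ are regular. We
call the abstract form \emph{absorption} (Lemma~\ref{lem:absorb}). Applied to the
fg subobjects of $H(\vartheta H)$, it shows that $\vartheta H$ is a fixpoint.
Applied to the solution in $\nu H$ of a system of equations, it shows that
$\vartheta H$ is fg-iterative. Claims 1, 2 and 3 are Theorems~\ref{thm:fix},
\ref{thm:final} and~\ref{thm:initial}, respectively.

\medskip\noindent\emph{Related Work.}
The closest argument is Dagnino's proof that, for a continuous map on an
algebraic lattice, the join of the compact post-fixpoints is a
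fixpoint~\cite[Section~3]{dagnino}. He presents this as an easy special case of
the categorical theory. Our proof of absorption is his argument with the compact
element also allowed on the right-hand side, as in the strong coinduction rule
for greatest fixpoints (see e.g.~\cite{hur}). The contribution here is that the
lattice case, strengthened in this way, gives back the whole categorical
theorem, including iterativity.

Several other ingredients are known. Subobject lattices in locally finitely
presentable categories are algebraic~\cite{porst}. Ad\'amek, Milius and Velebil
constructed free iterative theories inside final coalgebras~\cite{amv03}, and
descriptions of finite behaviour as a union of images appear in~\cite{mw15,mpw16}.
Solving equations in $\nu H$ by a coalgebra on a coproduct is
standard~\cite{moss,milius05}. Our last step, from iterativity to initiality, is
the usual cocone argument~\cite{amv06,mpw16}. The later treatments of
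Urbat~\cite{urbat} and of Urbat and Wißmann~\cite{uw} are discussed in
Section~\ref{sec:compare}.

\section{Preliminaries and Notation}\label{sec:prelim}

\noindent\textbf{Locally finitely presentable categories.}
A functor is \emph{finitary} if it preserves filtered colimits. An object $X$ of
$\C$ is \emph{finitely presentable} (fp) if $\C(X,-)$ is finitary, and
\emph{finitely generated} (fg) if $\C(X,-)$ preserves directed colimits of monos.
A cocomplete category is \emph{locally finitely presentable} (lfp) if all its
objects are filtered colimits of objects from one set of fp objects. We use the
following textbook facts about an lfp category~\cite[1.56, 1.61, 1.62, 1.69,
1.70]{ar}.
\begin{description}
\item[(F1)] It is well-powered and has (strong epi, mono)-factorizations. We
write $\im f$ for the mono part of $f$. The subobjects of an object $T$ thus form
a complete lattice $\Sub(T)$, with $\bigvee_i a_i=\im\,[a_i]_i$.
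\item[(F2)] The join of a directed family of subobjects $A_i\mono T$ is the
induced morphism $\operatorname{colim}A_i\to T$.
\item[(F3)] The fg objects are closed under finite coproducts and strong
quotients, and every object is the directed colimit of its fg subobjects.
\end{description}

\noindent\textbf{Subobjects.}
For any morphism $f\colon X\to T$ and $a\in\Sub(T)$ we write $f\le a$ if $f$
factors through $a$. By diagonal fill-in, this is equivalent to $\im f\le a$.
The facts above give three rules.
\begin{description}
\item[(S1)] If $X$ is fg, then so is $\im f$. Finite joins of fg subobjects,
including the empty join, are fg.
\item[(S2)] If $X$ is fg and $f\le\bigvee_i a_i$ for a directed family, then
$f\le a_i$ for some $i$.
\item[(S3)] If $f\cdot k\le a$ for all fg subobjects $k$ of $X$, then $f\le a$.
\end{description}
Indeed, (S1) follows from (F1) and (F3), and (S2) from (F2) and the definition of
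fg. In (S3) the factorizations of the $f\cdot k$ form a cocone because $a$ is
monic, so (F3) applies.

\medskip\noindent\textbf{Coalgebras.}
A \emph{coalgebra} for $H\colon\C\to\C$ is a pair $(X,x\colon X\to HX)$, and a
\emph{homomorphism} $h\colon(X,x)\to(Y,y)$ is a morphism with
$y\cdot h=Hh\cdot x$. Colimits in the resulting category $\Coalg\,H$ are formed
in $\C$. A \emph{subcoalgebra} is given by a homomorphism that is monic in $\C$.
The coalgebras with fg carrier form the full subcategory $\Coalgfg H$. A
coalgebra $(X,x)$ is \emph{locally finitely generated} (lfg) if every morphism
from an fg object to $X$ factors through a homomorphism $(P,p)\to(X,x)$ with $P$
fg. In particular, every coalgebra with fg carrier is lfg.

A finitary endofunctor on an lfp category has a final coalgebra $(\nu H,\tau)$,
and $\tau$ is invertible by Lambek's Lemma (see e.g.~\cite{amm}). This is
background in~\cite{mpw16} too, and claim~1 presupposes it; the appendix recalls
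the existence proof. The unique homomorphism $(X,x)\to(\nu H,\tau)$ is written
$x^\dagger$.

\medskip\noindent\textbf{Iterative Algebras.}
Let $\alpha\colon HA\to A$ be an algebra. A \emph{solution} of
$e\colon X\to HX+A$ is a morphism $s\colon X\to A$ with
$s=[\alpha\cdot Hs,\id_A]\cdot e$. The algebra is \emph{fg-iterative} if every
such $e$ with $X$ fg has exactly one solution. Morphisms of fg-iterative algebras
are the algebra homomorphisms, i.e.\ the $h\colon(A,\alpha)\to(B,\beta)$ with
$h\cdot\alpha=\beta\cdot Hh$. Taking the solution-preserving morphisms instead
gives the same category (see the appendix).

\section{The Locally Finite Fixpoint}\label{sec:lff}

We turn $H$ into a map on $\Sub(\nu H)$, define the fixpoint as a join, and then
read off its properties. The hypotheses are those of~\cite{mpw16}.

\begin{assumption}\label{ass}
We fix an lfp category $\C$ and a finitary functor $H\colon\C\to\C$ that sends
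monos to monos.
\end{assumption}

For a subobject $a\colon A\mono\nu H$, define the subobject
\[
  \Phi a=\tau^{-1}\cdot Ha\colon HA\mono\nu H .
\]
Applying $H$ to a factorization shows, for every $f\colon X\to\nu H$, that
\begin{equation}\label{eq:step}
  f\le a\quad\text{implies}\quad\tau^{-1}\cdot Hf\le\Phi a .
\end{equation}
In particular, $\Phi$ is a monotone map on $\Sub(\nu H)$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(a)] $\Phi$ preserves directed joins.
\item[(b)] A subobject $a\colon A\mono\nu H$ carries a subcoalgebra iff
$a\le\Phi a$. In that case, a morphism $g$ from a coalgebra to $A$ is a
homomorphism iff $a\cdot g$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (F2) directed joins are directed colimits, and $H$ preserves these.

(b) For $c\colon A\to HA$, the equation $\tau\cdot a=Ha\cdot c$ is the same as
$a=\Phi a\cdot c$. Given such a $c$ and a coalgebra $(X,x)$, the composite
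$a\cdot g$ is a homomorphism iff $Ha\cdot c\cdot g=Ha\cdot Hg\cdot x$, and the
mono $Ha$ cancels. \qed
\end{proof}

\begin{definition}
Let $\D$ be the set of fg subobjects $d\colon P_d\mono\nu H$ with $d\le\Phi d$,
and let $\lambda\colon L\mono\nu H$ be its join.
\end{definition}

Since $\Phi$ is monotone, the subobjects $a$ with $a\le\Phi a$ are closed under
joins. Hence $\lambda\le\Phi\lambda$, and $\D$ is directed by (S1). By
Lemma~\ref{lem:phi}(b) we have subcoalgebras $(P_d,p_d)$ and $(L,\ell)$ of
$\nu H$, and the inclusions among them are homomorphisms. By (F2), the inclusions
\[
  \inj_d\colon P_d\mono L\qquad(d\in\D)
\]
form a colimit cocone in $\C$, and therefore in $\Coalg\,H$. The following lemma
is the heart of the proof.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $f\colon X\to\nu H$ with $X$ fg. If $f\le\Phi(\im f\vee\lambda)$, then
$f\le\lambda$.
\end{lemma}
\begin{proof}
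Put $k=\im f$, which is fg. By Lemma~\ref{lem:phi}(a),
$k\le\Phi(k\vee\lambda)=\bigvee_{d\in\D}\Phi(k\vee d)$, and this join is
directed. By (S2), $k\le\Phi(k\vee d)$ for some $d\in\D$. Also
$d\le\Phi d\le\Phi(k\vee d)$. So the fg subobject $k\vee d$ belongs to $\D$, and
$f\le k\vee d\le\lambda$. \qed
\end{proof}

\begin{theorem}\label{thm:fix}
$(L,\ell)$ is a subcoalgebra of $(\nu H,\tau)$, and $\ell$ is invertible.
\end{theorem}
\begin{proof}
Only invertibility remains. For each fg subobject $k$ of $HL$, the morphism
$f=\Phi\lambda\cdot k$ satisfies $f\le\Phi\lambda\le\Phi(\im f\vee\lambda)$, so
$f\le\lambda$ by absorption. By (S3), $\Phi\lambda\le\lambda$. Thus the monos
$\lambda$ and $\Phi\lambda$ represent the same subobject, and the morphism $\ell$
with $\lambda=\Phi\lambda\cdot\ell$ is an isomorphism. \qed
\end{proof}

The next theorem identifies $(L,\ell)$ with the locally finite fixpoint
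$\vartheta H$ of~\cite{mpw16}.

\begin{theorem}\label{thm:final}
$(L,\ell)$ is the final lfg coalgebra and the colimit of the inclusion
$\Coalgfg H\hookrightarrow\Coalg\,H$.
\end{theorem}
\begin{proof}
A morphism from an fg object to $L$ factors through some $\inj_d$, so $L$ is lfg.
For any $(P,p)$ with $P$ fg, \eqref{eq:step} gives
$p^\dagger=\tau^{-1}\cdot Hp^\dagger\cdot p\le\Phi(\im p^\dagger)$. Hence
\begin{equation}\label{eq:image}
  \im p^\dagger\in\D .
\end{equation}

\emph{Finality.} Let $(X,x)$ be lfg. Each fg subobject $k$ of $X$ factors through
a homomorphism $h\colon(P,p)\to(X,x)$ with $P$ fg, and
$x^\dagger\cdot h=p^\dagger\le\lambda$ by~\eqref{eq:image}. So
$x^\dagger\cdot k\le\lambda$ for all $k$, and $x^\dagger\le\lambda$ by (S3). By
Lemma~\ref{lem:phi}(b), the homomorphisms $g\colon(X,x)\to(L,\ell)$ are the
morphisms with $\lambda\cdot g=x^\dagger$. There is exactly one.

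\emph{Colimit.} The unique homomorphisms $j_p\colon(P,p)\to(L,\ell)$ form a
cocone on $\Coalgfg H$, with $j_{p_d}=\inj_d$. Any other cocone $(f_p)$ induces a
unique homomorphism $f$ on $L$ with $f\cdot\inj_d=f_{p_d}$ for all $d\in\D$. For
arbitrary $(P,p)$, write $p^\dagger=d\cdot q$ with $d=\im p^\dagger\in\D$. Then
$q$ is a homomorphism by Lemma~\ref{lem:phi}(b), so
$f\cdot j_p=f\cdot\inj_d\cdot q=f_{p_d}\cdot q=f_p$. \qed
\end{proof}

\subsection{Iterative Algebras}

To solve an equation in $L$, we solve it in $\nu H$ and absorb the solution.

\begin{proposition}\label{prop:iter}
The algebra $(L,\ell^{-1})$ is fg-iterative.
\end{proposition}
\begin{proof}
Let $e\colon X\to HX+L$ with $X$ fg, and consider the coalgebra
\[
  X+L\xrightarrow{\ [e,\,\inr]\ }HX+L
  \xrightarrow{\ [H\inl,\,H\inr\cdot\ell]\ }H(X+L).
\]
A morphism $[s,t]\colon X+L\to\nu H$ is a homomorphism iff
$\tau\cdot t=Ht\cdot\ell$ and $\tau\cdot s=[Hs,Ht\cdot\ell]\cdot e$. The first
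equation says that $t=\lambda$, and the second then reads
\begin{equation}\label{eq:sol}
  s=[\tau^{-1}\cdot Hs,\ \lambda]\cdot e .
\end{equation}
By finality of $\nu H$, exactly one $s\colon X\to\nu H$ satisfies~\eqref{eq:sol}.

Both components of the copairing in~\eqref{eq:sol} factor through
$\Phi(\im s\vee\lambda)$: the first by~\eqref{eq:step}, and the second because
$\lambda\le\Phi\lambda$. Hence so does $s$, and absorption gives $s\le\lambda$.

Finally, $\lambda\cdot\ell^{-1}=\tau^{-1}\cdot H\lambda$, so every
$g\colon X\to L$ satisfies
\[
  \lambda\cdot[\ell^{-1}\cdot Hg,\ \id_L]\cdot e
  =[\tau^{-1}\cdot H(\lambda\cdot g),\ \lambda]\cdot e .
\]
As $\lambda$ is monic, $g$ solves $e$ iff $\lambda\cdot g$
satisfies~\eqref{eq:sol}, that is, iff $\lambda\cdot g=s$. Since $s\le\lambda$,
there is exactly one such $g$. \qed
\end{proof}

\begin{theorem}\label{thm:initial}
$(L,\ell^{-1})$ is the initial fg-iterative algebra.
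\end{theorem}
\begin{proof}
Let $(A,\alpha)$ be fg-iterative. For each $d\in\D$ there is a unique
$u_d\colon P_d\to A$ with $u_d=\alpha\cdot Hu_d\cdot p_d$, namely the solution of
$\inl\cdot p_d\colon P_d\to HP_d+A$. For $d\le d'$ the restriction of $u_{d'}$ to
$P_d$ satisfies the same equation, so the $u_d$ form a cocone. For every
$v\colon L\to A$ we have
\[
  \alpha\cdot Hv\cdot\ell\cdot\inj_d=\alpha\cdot H(v\cdot\inj_d)\cdot p_d .
\]
The $\inj_d$ are jointly epic. Hence $v$ is an algebra homomorphism, i.e.\
$v=\alpha\cdot Hv\cdot\ell$, iff $v\cdot\inj_d=u_d$ for all $d\in\D$. Exactly one
$v$ has this property, because the $\inj_d$ form a colimit cocone. \qed
\end{proof}

This completes the proof of the three claims of the introduction.

\subsection{Relation to the Earlier Proofs}\label{sec:compare}

We refer to the numbering in the full arXiv version of~\cite{mpw16}. Claims 1
and~2 are derived there from a theory of lfg coalgebras: they are the filtered
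colimits of coalgebras with fg carrier (Propositions~3.4 and~3.5), finality can
be tested on the latter (Proposition~3.7), and they are closed under strong
quotients and under $H$ (Lemmas~3.9 and~3.11). A Lambek-style argument follows.
We use none of these steps. The definition of lfg is applied directly, and only
in Theorem~\ref{thm:final}.

The largest saving concerns iterativity (Proposition~3.16 there). One would like
to factor $e\colon X\to HX+L$ through some $HX+P_d$. But $X$ is only fg, and a
coproduct of monos need not be monic: in commutative rings, the coproduct of
$\id_{\mathbb{Z}/2}$ and $\mathbb{Z}\mono\mathbb{Q}$ is $\mathbb{Z}/2\to0$. The
original proof therefore presents $\vartheta H$ anew as a directed union,
presents $HX+\vartheta H$ as a directed union of images of coproducts, and builds
a coalgebra on one of these images. Existence and uniqueness of the solution are
then checked by separate diagram chases. Proposition~\ref{prop:iter} never
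factors $e$. It applies finite generation to the solution, and the joins
$\im s\vee d$ that replace the coproducts are subobjects by construction.

Urbat~\cite{urbat} proves the fixpoint property and both universal properties in
a framework with two parameters that specify what ``finite'' means. Urbat and
Wißmann~\cite[Theorem~5.1]{uw} give a general theorem on colimits of coalgebras
that yields the fixpoint property. Both start from a colimit and extend
coalgebras by coproducts. They also cover the rational fixpoint, which need not
embed in $\nu H$. Our method does not reach that case: its brevity comes from
using the embedding from the start.

\section{Conclusions and Future Work}

The main theorem on the locally finite fixpoint follows from one inequality in
the lattice $\Sub(\nu H)$. Finality of $\nu H$ supplies homomorphisms and
solutions together with their uniqueness, and it only remains to see that they
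land in $\lambda$. For the rational fixpoint of~\cite{amv06}, subobjects would
have to be replaced by arbitrary morphisms from fp objects. We do not know
whether a comparably short argument exists there.

\appendix
\section{Background Results and a Variant}

We first recall the proofs of two standard facts quoted in
Section~\ref{sec:prelim}. We then cover the slightly weaker hypothesis used
in~\cite{mpw20}.

\subsection*{Existence of the Final Coalgebra}

The argument is classical (cf.~\cite{barr}); we give it under
Assumption~\ref{ass}. Call a coalgebra \emph{small} if its carrier is the join of
an $\omega$-chain of fg subobjects. Up to isomorphism there is only a set of fg
objects~\cite[1.58, 1.69]{ar}, hence of small coalgebras. Let $W$ be the colimit
of all small coalgebras.

Let $(X,x)$ be a coalgebra and $k_0$ an fg subobject of $X$. The $Hk$, for $k$ an
fg subobject of $X$, have directed join $HX$. So by (S2) we can successively
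choose fg subobjects $k_{n+1}\ge k_n$ with $x\cdot k_n\le Hk_{n+1}$. Their join
is a small subcoalgebra containing $k_0$. Small subcoalgebras are closed under
binary joins, so $(X,x)$ is their directed colimit, and it has a homomorphism to
$W$. Thus $W$ is weakly final in the cocomplete category $\Coalg\,H$, and the
joint coequalizer of its endomorphisms is final~\cite[dual of
Theorem~V.6.1]{maclane}.

\subsection*{Solution-Preserving Morphisms}

Let $(A,\alpha)$ and $(B,\beta)$ be fg-iterative. A morphism $h\colon A\to B$
\emph{preserves solutions} if, whenever $s$ solves $e\colon X\to HX+A$ with $X$
fg, the composite $h\cdot s$ solves $(\id+h)\cdot e$. As in~\cite{amv06}, this
holds iff $h$ is an algebra homomorphism.

For a homomorphism we have $h\cdot s=[\beta\cdot H(h\cdot s),h]\cdot e$, as
required. Conversely, let $h$ preserve solutions and let $q\colon Q\to HA$ with
$Q$ fp. Since $H$ is finitary, $q=Hy\cdot r$ for some $y\colon Y\to A$ with $Y$
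fp. Let $s$ solve
\[
  e=(H\inr\cdot r)+y\colon\ Q+Y\to H(Q+Y)+A .
\]
Then $s\cdot\inr=y$ and $s\cdot\inl=\alpha\cdot q$. Since $h\cdot s$ solves
$(\id+h)\cdot e$, we get
\[
  h\cdot\alpha\cdot q=h\cdot s\cdot\inl=\beta\cdot H(h\cdot y)\cdot r
  =\beta\cdot Hh\cdot q .
\]
The morphisms $q$ are jointly epic, so $h\cdot\alpha=\beta\cdot Hh$.

\subsection*{Non-empty Monos}

In~\cite{mpw20} the finitary functor $H$ need only preserve monos whose domain is
not a strict initial object. (An initial object $0$ is \emph{strict} if every
morphism into it is invertible.) The final coalgebra still exists, and our proof
needs a change only at the least subobject $\bot\colon0\mono\nu H$, when $0$ is
strict.

Put $\Phi\bot=\im(\tau^{-1}\cdot H\bot)$. Then~\eqref{eq:step} remains true, so
$\Phi$ is monotone. Lemma~\ref{lem:phi}(a) holds because $\bot$ can be deleted
from any directed family other than $\{\bot\}$. Lemma~\ref{lem:phi}(b) holds for
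$\bot$ because $0$ carries a unique coalgebra structure and every morphism into
$0$ has an initial domain. If $\lambda=\bot$, the proof of Theorem~\ref{thm:fix}
still gives $\Phi\lambda\le\lambda$, hence a morphism $HL\to0$. So $HL$ is
initial and $\ell$ is invertible. The other proofs are unchanged.

\end{document}
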